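\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}

\title[Kneser's Theorem in higher rank]{Kneser's Theorem in Higher Rank for Field Extensions and Reduced Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachoc, Serra and Z\'emor proved that, given a subspace $S$ of a field extension $L/F$, a single non-trivial subfield stabilizes all products $ST$ of dimension less than $\dim S+\dim T-1$. We extend this theorem to subspaces $S\subset L^r$ and $T\subset L^t$ of arbitrary ranks, with the sharp threshold $t\dim S+r\dim T-rt$, and to finite products of fields $L$. The subfield now stabilizes a space of determinants, and it still depends only on $S$. No separability is assumed. We also show that Kneser's inequality holds in every reduced commutative algebra, and that it fails in a commutative local algebra of dimension $12$. The proofs are self-contained and rest on the structure of a generic flag.
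\end{abstract}

\maketitle

\section{Introduction}

For subsets $A,B$ of an abelian group, write $A+B$ for the set of sums $a+b$ with $a\in A$ and $b\in B$, and write $H(A)$ for the group of translations that preserve $A$. The basic lower bound on the size of $A+B$ is due to Kneser \cite{kneser}.

\begin{theorem}[Kneser]\label{thm:kneser}
Finite non-empty subsets $A,B$ of an abelian group satisfy
$$|A+B|\ge |A|+|B|-|H(A+B)|.$$
\end{theorem}

This theorem has a linear counterpart. Let $L/F$ be a field extension. For finite-dimensional $F$-subspaces $S,T$ of $L$, let $ST$ be the span of the products $st$. Throughout the paper, spans and dimensions are taken over $F$ unless we say otherwise. Hou, Leung and Xiang \cite{hlx} proved the analogue of Theorem~\ref{thm:kneser} for $\dim ST$ under a separability hypothesis, which Hou \cite{hou} conjectured to be superfluous. Bachoc, Serra and Z\'emor \cite{bsz} proved the conjecture in the following stronger form, modelled on a theorem of Balandraud \cite{balandraud} for groups.

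\begin{theorem}[Bachoc, Serra and Z\'emor]\label{thm:bsz}
Let $S$ be a non-zero finite-dimensional subspace of a field extension $L/F$. Then
\begin{itemize}
\item either $\dim ST\ge \dim S+\dim T-1$ for all non-zero finite-dimensional $T\subset L$,
\item or there is a subfield $K$, $F\subsetneq K\subset L$, that stabilizes $ST$ for all $T$ that violate this inequality.
\end{itemize}
\end{theorem}

Kneser's inequality is also known in some algebras that are not fields. Mirandola and Z\'emor \cite{mz} proved it in $F^n$, where it concerns products of linear codes. Beck and Lecouvey \cite{bl} proved it in a wider class of algebras, assuming that there are only finitely many finite-dimensional subalgebras in the algebra generated by one factor. This assumption fails for many inseparable extensions. Neither result gives a stabilizer independent of $T$. Further work has dealt with inverse theorems of Vosper and Freiman type \cite{vosper,cz}. In all these results $S$ and $T$ are subspaces of the algebra itself.

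We extend Theorem~\ref{thm:bsz} in two directions at once. First, from now on \emph{$L$ is a product of finitely many extension fields of $F$}. A subfield of $L$ will mean a unital $F$-subalgebra that is a field. Second, the elements of $S$ and $T$ will be vectors over $L$.

A \emph{space of rank $r\ge1$} is a finite-dimensional $F$-subspace $S$ of $L^r$ that generates $L^r$ as an $L$-module. If $T$ is a space of rank $t$, then $ST$ denotes the span of the tensors $x\otimes y$, $x\in S$, $y\in T$, in $L^r\otimes_L L^t=L^{rt}$. The \emph{determinant} of $S$ is the space of rank one
$$\det S=\operatorname{span}\{\det(e_1,\dots,e_r): e_1,\dots,e_r\in S\}\subset L.$$
For spaces $X_1,\dots,X_r$ of rank one we have $\det(X_1\oplus\dots\oplus X_r)=X_1\cdots X_r$.

The stabilizer $H(S)=\{a\in L: aS\subset S\}$ of a space is a reduced algebra of finite dimension, hence a product of fields. We call $S$ \emph{indecomposable} if $H(S)$ is a field, that is, if no idempotent other than $0$ and $1$ stabilizes $S$. When $L$ is a field, every space is indecomposable. Our main result is the following.

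\begin{theorem}\label{thm:main}
Let $S$ be a space of rank $r$ and let $m\ge1$ be an integer. Let $\TT$ be the set of all spaces $T$, of any rank $t$, such that $\det S\det T$ is indecomposable and
\begin{equation}\label{eq:small}
\dim ST< t\dim S+r\dim T-mrt.
\end{equation}
Then
\begin{itemize}
\item either $\TT$ is empty,
\item or there is a subfield $K$ of $L$, with $m<[K:F]<\infty$, that stabilizes $\det S\det T$ for all $T\in\TT$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:bsz} is the case where $L$ is a field and $r=t=m=1$. When $L$ is a field and $r=1$, the other values of $t$ and $m$ can be reached with the kernels of \cite{bsz}. The substance of Theorem~\ref{thm:main} therefore lies in the cases where $r\ge2$ or $L$ is not a field.

If the stabilizer may depend on both spaces, indecomposability is not needed.

\begin{theorem}\label{thm:twosided}
Spaces $S$ and $T$ of ranks $r$ and $t$ satisfy
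$$\dim ST\ge t\dim S+r\dim T-rt\dim H(\det S\det T).$$
\end{theorem}

In rank one this removes the finiteness hypothesis of \cite{bl} for reduced commutative algebras.

\begin{cor}\label{cor:reduced}
Let $X,Y$ be finite-dimensional subspaces of a reduced commutative $F$-algebra, each containing a unit. Then $\dim XY\ge\dim X+\dim Y-\dim H(XY)$.
\end{cor}

Theorem~\ref{thm:main} also gives an averaged form of Balandraud's Theorem, which is the case $r=t=m=1$ of the next statement.

\begin{cor}\label{cor:groups}
Let $A_1,\dots,A_r$ be finite non-empty subsets of an abelian group and let $m\ge1$ be an integer. Consider the tuples $(B_1,\dots,B_t)$ of finite non-empty subsets, of any length, for which the average of $|A_i|+|B_j|-|A_i+B_j|$ over all $i,j$ exceeds $m$. If such tuples exist, then a single subgroup of order greater than $m$ stabilizes $A_1+\dots+A_r+B_1+\dots+B_t$ for all of them.
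\end{cor}

Examples in Section~\ref{sec:sharp} show that the threshold \eqref{eq:small} is sharp for all $r,t,m$, that $K$ need not stabilize $ST$ itself, and that indecomposability cannot be dropped from Theorem~\ref{thm:main}. They also show that Corollary~\ref{cor:reduced} is false for general commutative algebras.

On the way we prove a lower bound for the determinant itself.

\begin{theorem}\label{thm:det}
A space $S$ of rank $r$ satisfies $\dim\det S\ge\dim S-(r-1)\dim H(\det S)$.
\end{theorem}

The case $S=X\oplus Y$ is Kneser's inequality, so we obtain in particular a new proof of Hou's conjecture. The additive models for Theorem~\ref{thm:det} are the inequalities of Schrijver and Seymour \cite{ss} and of DeVos, Goddyn and Mohar \cite{dgm}. For $L=\mathbb C^n$ it is close to a theorem of Bastianelli and Picoco \cite{bp} on linear spaces in special position. Lower bounds for products of sections of vector bundles on curves, where no subfields intervene, appear for instance in \cite{re}.

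Our method is to cut $S$ into $r$ pieces of rank one along a generic flag, a linear version of the contraction argument of \cite{ss}. These pieces turn out to be interlaced with a chain of subfields. When $L$ has finitely many subfields, the chain does not depend on the flag, by the pigeonhole idea of \cite{hlx}. In general it does, and the main point is that a moving subfield forces the pieces to be small. We combine this with kernels, a notion taken from \cite{balandraud,bsz}, whose properties we derive by a short descent from Kneser's inequality.

Section~\ref{sec:prelim} reduces the problem to finite-dimensional algebras over infinite fields and introduces flags. Section~\ref{sec:flags} describes generic flags in Theorem~\ref{thm:flag} and deduces Theorem~\ref{thm:det}. Section~\ref{sec:kernels} treats kernels. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:twosided} and their corollaries, and Section~\ref{sec:sharp} contains the examples.

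\section{Preliminary definitions and properties}\label{sec:prelim}

\subsection{Change of base field}
Theorem~\ref{thm:main} says that the intersection of the fields $H(\det S\det T)$, $T\in\TT$, has dimension greater than $m$. These fields are finite-dimensional, so their intersection is that of finitely many of them. We may therefore always replace $\TT$ by a finite non-empty subset.

\begin{prop}\label{prop:reduction}
It is enough to prove Theorems~\ref{thm:main}, \ref{thm:twosided} and \ref{thm:det} when $F$ is infinite and $\dim L$ is finite.
\end{prop}

\begin{proof}
Each statement involves finitely many spaces $S$, $T$, $ST$, and the stabilizers of finitely many spaces $X_l$ of rank one. Let $Z\subset L$ be a finite-dimensional subspace that contains the coordinates of the elements of all these spaces, and all the products $X_lX_{l'}$.

Replace each factor of $L$ by the extension of $F$ generated by the projection of $Z$. Then adjoin indeterminates until all factors have the same transcendence degree $d\ge1$. Call the resulting product $L'$. We construct a subfield $F'$ of $L'$, purely transcendental of degree $d$ over $F$, such that $F'\otimes_FZ\to L'$ is injective.

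Start with $F'=F$. As long as $F'$ has transcendence degree less than $d$, pick $y\in L'$ with all components transcendental over $F'$, so that $F'(y)$ is a subfield of $L'$. Choose an $F'(y)$-basis $(b_u)$ of $F'(y)Z$ in which the elements of $Z$ have polynomial coordinates, say of degree less than $N$. Then $F'Z$ lies in the $F'$-span of the elements $y^cb_u$, $0\le c<N$, and these are independent over $F'(y^N)$. Hence we may replace $F'$ by $F'(y^N)$. After $d$ steps, $F'$ is infinite and $L'$ has finite dimension over $F'$.

Now replace every space $X$ by $F'X$. This preserves ranks and dimensions and commutes with products and determinants. As for stabilizers, $\bigcap_lH(X_l)$ is isomorphic to the algebra of tuples $(f_l)$, $f_l\in\End_F(X_l)$, such that
$$f_l(x)\,x'=x\,f_{l'}(x')\qquad\text{for all } l,\ l',\ x\in X_l,\ x'\in X_{l'}.$$
Indeed, on each factor of $L$ these equations say that all the $f_l$ are multiplication by the same element. The equations are linear and take values in $Z$. So the change of base field replaces this intersection, and likewise each $H(X_l)$, by its tensor product with $F'$. Dimensions are unchanged, and fields remain fields because $F'/F$ is purely transcendental.
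\end{proof}

Until these three theorems are proved, we assume that $F$ is infinite and $\dim L<\infty$.

\subsection{Genericity}
A property holds for \emph{generic} points of a finite-dimensional $F$-vector space if it holds on a non-empty Zariski open subset. Since $F$ is infinite, finitely many such subsets have a non-empty intersection.

The subspaces we attach to a variable point will be built from sums, products, intersections and stabilizers. By Cramer's rule they are generically images or null spaces of matrices whose entries are rational functions of the point. Their dimensions are therefore generically constant. It follows that an inclusion between two of them is either generically true or generically false.

The following lemma goes back to Flanders \cite{flanders}.

\begin{lem}\label{lem:rank}
Let $\phi,\psi$ be linear maps between two finite-dimensional $F$-vector spaces. If $\rk(\phi+\tau\psi)\le\rk\phi$ for infinitely many $\tau\in F$, then $\psi(\ker\phi)\subset\im\phi$.
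\end{lem}

\begin{proof}
Let $\phi(y_1),\dots,\phi(y_p)$ be a basis of $\im\phi$, and suppose that $\phi(x)=0$ and $\psi(x)\notin\im\phi$. For all but finitely many $\tau$, the vectors $\psi(x)$ and $(\phi+\tau\psi)(y_i)$ are independent. For $\tau\ne0$ they all lie in the image of $\phi+\tau\psi$, a contradiction.
\end{proof}

\subsection{Flags}
Let $S$ be a space of rank $r$. A generic tuple $\ee=(e_1,\dots,e_r)\in S^r$ is a basis of $L^r$, because no component of $\det\ee$ in a factor of $L$ vanishes identically. For such a basis put $W_0=\{0\}$ and
$$W_j=Le_1+\dots+Le_j,\qquad S_j=\{a\in L: ae_j\in S+W_{j-1}\}\qquad(1\le j\le r).$$
Thus $S_j$ is the image of $S\cap W_j$ in $W_j/W_{j-1}\cong L$. It is a space of rank one that contains $1$. We call the $S_j$ the \emph{pieces} of $S$.

\begin{lem}\label{lem:pieces}
Let $T$ be any space and let $X$ be a space of rank one.
\begin{enumerate}
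\item[\rm(i)] We have $\dim S=\sum_j\dim S_j$ and $\dim ST\ge\sum_j\dim S_jT$.
\item[\rm(ii)] Let $a\in L$. If for generic $\ee$ the element $a$ stabilizes at least one of the $S_jX$, then $a$ stabilizes $X\det S$.
\item[\rm(iii)] If $X\det S$ is indecomposable, then so are all the $S_jX$ for generic $\ee$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Filter $S$ by the $W_j$ and $ST$ by the $W_j\otimes_LL^t$, where $t$ is the rank of $T$. The $j$-th quotient is $S_j$ in the first case and contains $S_jT$ in the second.

(ii) If $b\in S_j$, then $be_j+w\in S$ for some $w\in W_{j-1}$. Substituting this vector for $e_j$ gives $b\det\ee\in\det S$. Hence, for generic $\ee$ and a suitable $j$,
$$aX\det\ee\subset S_jX\det\ee\subset X\det S.$$
The inclusion $aX\det\ee\subset X\det S$ is a Zariski closed condition, so it holds for all $\ee\in S^r$.

(iii) Apply (ii) to each of the finitely many idempotents of $L$.
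\end{proof}

\section{Structure of the generic flag of a space}\label{sec:flags}

Let $S$ be a space of rank $r$ whose determinant $D$ is indecomposable, and let $h=\dim H(D)$. For an $L$-submodule $W$ of $L^r$, put
$$K(W)=\{a\in L: aS\subset S+W\}.$$
This is the stabilizer of $S+W$, so it is a subalgebra of $L$, and it increases with $W$. For $0\le j<r$ put $K_j=K(W_j)$. The algebra $K_j$ stabilizes $S_{j+1}$. By Lemma~\ref{lem:pieces}(iii) with $X=F$, it is therefore a field for generic $\ee$. Let $s_j$ and $k_j$ be the generic dimensions of $S_j$ and $K_j$.

The aim of this section is the following description.

\begin{theorem}\label{thm:flag}
For generic $\ee$ we have
$$K_0\subset S_1\subset K_1\subset S_2\subset\dots\subset K_{r-1}\subset S_r.$$
Moreover,
\begin{equation}\label{eq:flag}
s_1+\dots+s_j\le k_j-1+jh\qquad(1\le j<r).
\end{equation}
\end{theorem}

The fields $K_j$ may move with $\ee$. For example, let $L=\mathbb F_2(x_1,\dots,x_4)$, let $F$ be its subfield of squares, let $X$ be the span of the $x_i$, and let $S=X\oplus X$. If $e_1=(a,b)$ is generic, then $S_1$ contains the independent elements $1$ and $ab$, so $k_1\le s_2\le6$. A constant $K_1$ would contain $XX$, which has dimension $7$.

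We first characterize the generic dimensions as minima. For $1\le j<r$, let $\WW_j$ be the set of submodules of $L^r$ generated by $j$ elements of $S$ that are independent over $L$. Let $d_j$ be the least value of $\dim(S\cap W)$ on $\WW_j$, and call $W\in\WW_j$ \emph{regular} if it attains this value.

\begin{lem}\label{lem:regular}
For generic $\ee$ the module $W_j$ is regular. Every regular $W\in\WW_j$ satisfies $\dim K(W)\ge k_j$.
\end{lem}

\begin{proof}
Let $W$ be regular, with basis $e_1,\dots,e_j\in S$. Choose an $F$-basis of $S+W$ made of the vectors $be_i$, where $b$ runs over a basis of $L$, and of some elements of $S$. Keep the latter fixed and let the $e_i$ vary. The list stays independent on a non-empty open set. On this set $W_j\in\WW_j$ and $\dim(S+W_j)\ge\dim(S+W)$. Hence $W_j$ is regular and the list is a basis of $S+W_j$.

On the same set, $K(W_j)$ is isomorphic to the solution space of a linear system whose coefficients are polynomials in the $e_i$. The unknowns are $a\in L$ and the coordinates of $ax$ in the above basis, where $x$ runs over a basis of $S$. The generic rank of this system is at least its rank at the initial tuple, so $k_j\le\dim K(W)$.
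\end{proof}

\begin{prop}\label{prop:coordinates}
If $W$ is regular, with basis $e_1,\dots,e_j\in S$, then
$$S\cap W\subset K(W)e_1+\dots+K(W)e_j.$$
\end{prop}

\begin{proof}
Fix $y\in S$ and $l\le j$. Define $\phi,\psi:L^j\to L^r/S$ by
$$\phi(a)=\sum_ia_ie_i,\qquad\psi(a)=a_ly.$$
Then $\phi+\tau\psi$ is obtained from $\phi$ by substituting $e_l+\tau y$ for $e_l$. For all but finitely many $\tau$ the new tuple is independent over $L$, and then $\dim\ker(\phi+\tau\psi)\ge d_j=\dim\ker\phi$. By Lemma~\ref{lem:rank}, $\sum a_ie_i\in S$ implies $a_ly\in S+W$. As $y$ is arbitrary, $a_l\in K(W)$.
\end{proof}

The next proposition takes the place of a separability hypothesis.

\begin{prop}\label{prop:constant}
Let $1\le j<r$. If $s_j=k_j$, then $K_{j-1}$ is the same field for all generic $\ee$.
\end{prop}

\begin{proof}
Since $K_0=H(S)$, we may assume $j\ge2$. Take $(e_1,\dots,e_j)$ generic and put
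$$W=W_j,\quad K=K(W),\quad W'=Le_1+\dots+Le_{j-1},\quad W''=Le_2+\dots+Le_j.$$
The three modules are regular, $K$ is a field of dimension $k_j=s_j=d_j-d_{j-1}$, and both $K(W')$ and $K(W'')$ have dimension $k_{j-1}$. We claim that
\begin{equation}\label{eq:shift}
K(W')=K(W'').
\end{equation}

View $\nu\in K^j$ as the $L$-linear form on $W$ with $\nu(e_i)=\nu_i$. Proposition~\ref{prop:coordinates} gives $\nu(S\cap W)\subset K$. For $a\in K$ and $x\in S$, write $ax=s+w$ with $s\in S$ and $w\in W$. The vector $w$ is determined modulo $S\cap W$, so we may define an $F$-linear map
$$\phi_\nu:K\longrightarrow\Hom_F(S,L/K),\qquad\phi_\nu(a)(x)=\nu(w)\bmod K.$$
The target is a $K$-vector space, and $\phi_\nu(a)$ depends $K$-linearly on $\nu$. Let $C=\bigcap_\nu\ker\phi_\nu$.

Suppose that $\phi_\nu$ has the largest possible rank, and let $a\in\ker\phi_\nu$. By Lemma~\ref{lem:rank}, the $K$-vector space $\{\phi_{\nu'}(a):\nu'\in K^j\}$ lies in $\im\phi_\nu$. Since $\phi_\nu(1)=0$, this image has dimension less than $\dim K$. So that $K$-vector space is zero. We have shown that
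\begin{equation}\label{eq:C}
\ker\phi_\nu=C\quad\text{for generic }\nu.
\end{equation}

Call $\nu$ \emph{full} if $\nu(S\cap W)=K$. In that case $\nu(w)\in K$ is equivalent to $w\in(S\cap W)+\ker\nu$, hence to $ax\in S+\ker\nu$. Since $K(\ker\nu)\subset K$, we get
\begin{equation}\label{eq:full}
\ker\phi_\nu=K(\ker\nu)\quad\text{for full }\nu.
\end{equation}
The coordinate forms with null spaces $W'$ and $W''$ are full, because they map $S\cap W$ onto a subspace of $K$ of dimension $d_j-d_{j-1}=\dim K$. Thus $C\subset K(W')\cap K(W'')$. To prove \eqref{eq:shift} it remains to show that $\dim C\ge k_{j-1}$.

Let $B$ be a complement of $S\cap W'$ in $S\cap W$. Consider the $\nu$ for which $\nu|_B:B\to K$ is bijective and the vectors
$$e_i-(\nu|_B)^{-1}(\nu_i)\in S\cap\ker\nu\qquad(1\le i<j)$$
are independent over $L$. They form an open set, which contains $(0,\dots,0,1)$. Such a $\nu$ is full, $\ker\nu$ belongs to $\WW_{j-1}$, and $\dim(S\cap\ker\nu)=d_j-k_j=d_{j-1}$. So $\ker\nu$ is regular. Now \eqref{eq:C}, \eqref{eq:full} and Lemma~\ref{lem:regular} give $\dim C\ge k_{j-1}$, and \eqref{eq:shift} follows.

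Finally, apply \eqref{eq:shift} to each block of $j$ consecutive entries of a generic tuple in $S^{2j-2}$. On a non-empty open set we obtain
$$K(Le_1+\dots+Le_{j-1})=K(Le_j+\dots+Le_{2j-2}).$$
Fix the last $j-1$ entries of one point of this set. The first $j-1$ entries still range over a non-empty open set, on which the left-hand side is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
The piece $S_j$ is a $K_{j-1}$-vector space that contains $1$. For $j<r$ it lies in $K_j$, by Proposition~\ref{prop:coordinates}. This gives the inclusions.

If $s_j<k_j$, then $s_j\le k_j-k_{j-1}$, since both numbers are multiples of $k_{j-1}$. If $s_j=k_j$, then $K_{j-1}$ is constant by Proposition~\ref{prop:constant}. It then stabilizes $D$ by Lemma~\ref{lem:pieces}(ii), so $k_{j-1}\le h$. In both cases $s_j\le k_j-k_{j-1}+h$. Summing these inequalities gives \eqref{eq:flag}.
\end{proof}

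\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $S$ now be any space of rank $r$, and put $D=\det S$ and $M=H(D)$. For each primitive idempotent $\varepsilon$ of $M$, the space $\varepsilon MS$ over $\varepsilon L$ has determinant $\varepsilon D$, whose stabilizer is the field $\varepsilon M$. The inequalities for these spaces add up to the inequality for $MS$, which implies the one for $S$. Taking $\varepsilon M$ as base field, we may thus assume $H(D)=F$. We may also assume $L\ne F$, since otherwise $\dim S=r$.

Choose a linear form $\sigma:L\to F$ that is non-zero on every factor of $L$. The bilinear form $\sigma(xy)$ is non-degenerate. Put $U=D^\perp$. Then
$$(DU)^\perp=\{a\in L:aD\subset U^\perp\}=H(D)=F.$$
The annihilator of $U$ is an ideal of $L$ contained in $(DU)^\perp=F$, so it is zero. Hence $S\oplus U$ is a space of rank $r+1$. Its determinant is the hyperplane $DU=F^\perp$, whose stabilizer is $F$.

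Apply Theorem~\ref{thm:flag} to $S\oplus U$, with $h=1$. Its first $r$ pieces have total dimension at most $k_r-1+r$. Its last piece is a $K_r$-subspace of $L$. This subspace is proper, since multiplication by the unit $\det\ee$ carries it into $DU$. So it has dimension at most $\dim L-k_r$. Therefore
$$\dim S+\dim L-\dim D=\dim(S\oplus U)\le\dim L+r-1,$$
which is the required inequality.
\end{proof}

\section{Structure of the kernels of a subspace}\label{sec:kernels}

In this section $X$ and $Y$ are spaces of rank one. Their \emph{defect} is
$$\delta(X,Y)=\dim X+\dim Y-\dim XY.$$
If $1\in Y$, then $\delta(X,Y)\le\dim Y$. Let $M=H(XY)$. Theorem~\ref{thm:det} applied to $MX\oplus MY$ gives $\dim XY\ge\dim MX+\dim MY-\dim M$, that is,
\begin{equation}\label{eq:kneser}
\delta(X,Y)\le\delta(X,M)+\delta(Y,M)-\dim M.
\end{equation}

Call a subfield $K$ of $L$ an \emph{$X$-field} if $H(KX)=K$ and $\delta(X,K)\ge1$. We refer to $\delta(X,K)$ as the defect of $K$.

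\begin{lem}\label{lem:fields}
\hspace{1cm}
\begin{enumerate}
\item[\rm(i)] If $XY$ is indecomposable and $\delta(X,Y)\ge1$, then $H(XY)$ is an $X$-field of defect at least $\delta(X,Y)$.
\item[\rm(ii)] If $E$ is a subfield of an $X$-field $K$, then $\delta(X,E)\le\delta(X,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $M=H(XY)$ we have $M\subset H(MX)\subset H(MXY)=M$. The bound on the defect follows from \eqref{eq:kneser} and $\delta(Y,M)\le\dim M$.

(ii) The difference $\delta(X,E)-\delta(X,K)$ is a multiple of $\dim E$ and is less than $\dim E$.
\end{proof}

\begin{prop}\label{prop:intersection}
Let $K,K'$ be $X$-fields, neither of which contains the other. Then $K\cap K'$ is an $X$-field, and the three fields have the same defect.
\end{prop}

\begin{proof}
Put $E=K\cap K'$. We have $H(EX)\subset H(KX)\cap H(K'X)=E$, so only the equality of the defects needs proof. Take $E$ as base field and replace $X$ by $EX$. The defect of $K$ becomes
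$$1+\frac{\delta(X,K)-\delta(X,E)}{\dim E},$$
which is at least $1$ by Lemma~\ref{lem:fields}(ii), and likewise for $K'$. It is therefore enough to rule out a pair of $X$-fields with
\begin{equation}\label{eq:pair}
K\ne F,\qquad K'\ne F,\qquad K\cap K'=F,\qquad\delta(X,K)+\delta(X,K')\ge3.
\end{equation}

Choose such a pair with $\dim K+\dim K'$ minimal, and with $\dim K\ge\dim K'$. Put $Y=K+K'$, $P=KX$ and $M=H(XY)$. Since $XY=P+K'X$ and $X\subset P\cap K'X$,
\begin{equation}\label{eq:codim}
\dim XY-\dim P\le\dim K'X-\dim X=\dim K'-\delta(X,K')<\dim K.
\end{equation}
Hence $P$ contains every $K$-subspace of $XY$. In particular it contains $aP$ for all $a\in M$. Thus $M\subset H(P)=K$, and $M$ is a field. If $M$ were equal to $K$, we would have $XY=P$, so $K'X\subset P$ and $K'\subset H(P)=K$. Therefore $M\ne K$.

From \eqref{eq:codim} and $\dim Y=\dim K+\dim K'-1$ we also get
$$\delta(X,Y)\ge\delta(X,K)+\delta(X,K')-1\ge2.$$
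By Lemma~\ref{lem:fields}(i), $M$ is an $X$-field of defect at least $2$, so $M\ne F$. The pair $M,K'$ satisfies \eqref{eq:pair}, which contradicts minimality.
\end{proof}

Suppose that $X$-fields of defect $c$ exist. By Proposition~\ref{prop:intersection} they are closed under intersection, so there is a smallest one. We call it the \emph{kernel of $X$ of defect $c$}. Its dimension is at least $c$. When $L$ is a field these are essentially the kernels of \cite{bsz}, where they are shown to form a chain.

\begin{cor}\label{cor:kernels}
Let $K$ be an $X$-field.
\begin{enumerate}
\item[\rm(i)] A kernel $E$ of $X$ is contained in $K$ if $\delta(X,E)\le\delta(X,K)$, and contains $K$ otherwise.
\item[\rm(ii)] If $\delta(X,K)>\frac12\dim K$, then $K$ is a kernel of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If the defects are equal, this is the definition. If they differ, one field contains the other by Proposition~\ref{prop:intersection}, and Lemma~\ref{lem:fields}(ii) tells us which.

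(ii) The kernel with the same defect as $K$ is a subfield of $K$ of dimension greater than $\frac12\dim K$.
\end{proof}

The last lemma of this section says that a factor which is not contained in an $X$-field must lose defect.

\begin{lem}\label{lem:escape}
Let $K$ be an $X$-field. If $1\in Y$ and $Y\not\subset K$, then
$$\delta(X,Y)\le\dim Y-\delta(X,K).$$
\end{lem}

\begin{proof}
Take $a\in Y\setminus K$. Multiplication by $a$ induces a $K$-linear map $KX\to L/KX$. It is non-zero because $H(KX)=K$, so its rank over $F$ is at least $\dim K$. The subspace $X$ has codimension $\dim K-\delta(X,K)$ in $KX$. Hence the image of $aX$ in $L/KX$ has dimension at least $\delta(X,K)$. It follows that $\dim XY\ge\dim(X+aX)\ge\dim X+\delta(X,K)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:twosided}}\label{sec:proof}

\subsection{Theorem~\ref{thm:main} for partners of rank one}
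Put $D=\det S$. We first find a field that works for all members of $\TT$ of rank one. As in Section~\ref{sec:prelim}, it is enough to treat a finite non-empty set $\TT_1$ of them.

For $T\in\TT_1$ we have $H(D)\subset H(TD)$, so $H(D)$ is a field. If $h=\dim H(D)$ exceeds $m$, we take $K=H(D)$. Assume from now on that $h\le m$.

Let $\ee$ be generic, with the notation of Section~\ref{sec:flags}. For $T\in\TT_1$ all the $S_jT$ are indecomposable, by Lemma~\ref{lem:pieces}(iii). Lemma~\ref{lem:pieces}(i) and \eqref{eq:small} give
\begin{equation}\label{eq:sum}
\sum_{j=1}^r\delta(S_j,T)>mr.
\end{equation}
Since $\delta(S_j,T)\le s_j$, some $s_j$ exceeds $m$. Let $q$ be the least index with $s_q>m$, and put $A=S_q$. The piece $A$ depends on $\ee$ but not on $T$. We shall compare the members of $\TT_1$ through the kernels of $A$.

\begin{prop}\label{prop:types}
For each $T\in\TT_1$ there is a subfield $K_T$, independent of $\ee$, with $\dim K_T>m$, and for generic $\ee$ there is an $A$-field $M_T\supset K_T$ with the following properties. Its dimension is independent of $\ee$, its defect exceeds $m$, and it stabilizes one of the $S_jT$. Furthermore, one of the following holds:
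\begin{enumerate}
\item[\rm(I)] $M_T=K_T$ for generic $\ee$;
\item[\rm(II)] $M_T$ is a kernel of $A$ for generic $\ee$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta_j$ be the generic value of $\delta(S_j,T)$, and let $i$ be the largest index with $\delta_i>m$. Then $i\ge q$, and \eqref{eq:sum} gives
\begin{equation}\label{eq:partial}
\delta_1+\dots+\delta_i>mi.
\end{equation}
By Lemma~\ref{lem:fields}(i), $M=H(S_iT)$ is both an $S_i$-field and a $T$-field, and the defects $\alpha=\delta(S_i,M)$ and $\beta=\delta(T,M)$ exceed $m$. The numbers $\alpha$, $\beta$ and $\dim M$ are generically constant. Let $K_T$ be the kernel of $T$ of defect $\beta$. It does not depend on $\ee$, it lies in $M$, and $\dim K_T\ge\beta>m$.

Suppose first that $i=q$, and put $M_T=M$. By \eqref{eq:kneser}, $\alpha+\beta>\dim M$. Corollary~\ref{cor:kernels}(ii) gives (I) if $\beta>\frac12\dim M$, and (II) if $\alpha>\frac12\dim M$.

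Suppose now that $i>q$. Since $\dim K_T>h$, the field $K_T$ does not stabilize $D$. By Lemma~\ref{lem:pieces}(ii), it generically fails to stabilize $S_i$. So $MS_i$ strictly contains $S_i$. Both are $K_{i-1}$-vector spaces, and \eqref{eq:kneser} yields
$$\delta_i\le\beta-(\dim MS_i-s_i)\le\beta-k_{i-1}.$$
If $A\not\subset K_T$, then Lemma~\ref{lem:escape} gives $\delta_q\le s_q-\beta$. Using $\delta_j\le s_j$ for the other indices, and then \eqref{eq:flag}, we get
$$\delta_1+\dots+\delta_i\le s_1+\dots+s_{i-1}-k_{i-1}<(i-1)h<mi.$$
This contradicts \eqref{eq:partial}. Hence $1\in A\subset K_T$, so that $K_TA=K_T$. Thus $K_T$ is an $A$-field of defect $s_q>m$, and (I) holds with $M_T=K_T$.
\end{proof}

Assign to each $T\in\TT_1$ a type, (I) or (II), according to Proposition~\ref{prop:types}. Choose $T_0\in\TT_1$ with $\dim M_{T_0}$ minimal. By Corollary~\ref{cor:kernels}(i), a kernel of $A$ is comparable with every $A$-field. Therefore
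\begin{equation}\label{eq:compare}
M_{T_0}\subset M_T\quad\text{whenever $T_0$ or $T$ has type (II).}
\end{equation}

If $T_0$ has type (II), put $K=K_{T_0}$. If $T_0$ has type (I), let $K$ be the intersection of the fields $K_T$ over all $T$ of type (I). In the second case, fix one generic $\ee$ and consider the kernel of $A$ whose defect is least among those exceeding $m$. By Corollary~\ref{cor:kernels}(i) it lies in every $M_T$, hence in $K$.

In both cases $K$ is independent of $\ee$ and $\dim K>m$. By its definition and \eqref{eq:compare}, $K$ lies in $M_T$ for every $T\in\TT_1$ and generic $\ee$. Lemma~\ref{lem:pieces}(ii) now shows that $K$ stabilizes $TD$ for every $T\in\TT_1$.

\subsection{Theorem~\ref{thm:main} for partners of any rank}
Let $T\in\TT$ have rank $t$, and let $T_1,\dots,T_t$ be its pieces for a generic $\ff\in T^t$. By Lemma~\ref{lem:pieces}, all the $T_jD$ are indecomposable and
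$$\sum_{j=1}^t\dim ST_j\le\dim ST<\sum_{j=1}^t(\dim S+r\dim T_j-mr).$$
So some $T_j$ belongs to $\TT$. In particular $\TT$ has members of rank one. The field $K$ that works for all of them stabilizes one of the $T_jD$ for generic $\ff$. By Lemma~\ref{lem:pieces}(ii) it stabilizes $D\det T$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Theorem~\ref{thm:twosided}}
Let $S_i$ and $T_j$ be the pieces for a generic pair $(\ee,\ff)\in S^r\times T^t$. Two applications of Lemma~\ref{lem:pieces}(i) give $\dim ST\ge\sum_{i,j}\dim S_iT_j$. It is therefore enough to show, for fixed $i$ and $j$, that
$$\delta(S_i,T_j)\le\dim H(\det S\det T).$$
Since $L$ has finitely many idempotents, the primitive idempotents $\varepsilon$ of $H(S_iT_j)$ are generically constant. We have $S_iT_j=\bigoplus_\varepsilon\varepsilon S_iT_j$, and hence
$$\delta(S_i,T_j)\le\sum_\varepsilon\delta(\varepsilon S_i,\varepsilon T_j).$$

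Fix $\varepsilon$ and work in $\varepsilon L$, with $X=\varepsilon S_i$, $Y=\varepsilon T_j$ and the field $M=H(XY)$. We claim that $M$ generically contains a constant subfield $K_\varepsilon$ of dimension at least $\delta(X,Y)$. If $\delta(X,Y)\le1$, take $K_\varepsilon=\varepsilon F$.

Otherwise $M$ is an $X$-field and a $Y$-field. On a non-empty open set $\Omega$, its dimension and its two defects $\alpha$ and $\beta$ are constant. Both defects are at least $\delta(X,Y)$, and $\alpha+\beta>\dim M$. By symmetry we may assume $\alpha>\frac12\dim M$. Then $M$ is the kernel of $X$ of defect $\alpha$, so on $\Omega$ it depends only on $\ee$. Fix $(\ee_0,\ff_0)\in\Omega$, and let $K_\varepsilon$ be the kernel of defect $\beta$ of the space $Y$ attached to $\ff_0$. For generic $(\ee,\ff)$, both $(\ee,\ff)$ and $(\ee,\ff_0)$ lie in $\Omega$. Hence $K_\varepsilon\subset M(\ee,\ff_0)=M(\ee,\ff)$, which proves the claim.

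The algebra $\bigoplus_\varepsilon K_\varepsilon$ has dimension at least $\delta(S_i,T_j)$ and generically stabilizes $S_iT_j$. By Lemma~\ref{lem:pieces}(ii) it stabilizes $T_j\det S$ for generic $\ff$. By the same lemma it then stabilizes $\det S\det T$.\qed

\subsection{The corollaries}
We no longer assume that $F$ is infinite or that $\dim L$ is finite.

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
After multiplying by units we may assume $1\in X\cap Y$. Then $H(XY)\subset XY$, so the stabilizer does not depend on the ambient algebra. The algebra generated by $X+Y$ is reduced and Noetherian, so it embeds in a finite product of fields. Apply Theorem~\ref{thm:twosided} there with $r=t=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The stabilizers are finite, so it is enough to treat finitely many tuples. We may then assume that the group is $\mathbb Z^d/\Lambda$. Let $L=\mathbb Q(x_1,\dots,x_d)$, and let $F$ be the subfield generated by the monomials with exponent in $\Lambda$. For a finite non-empty set $C\subset\mathbb Z^d/\Lambda$, let $X_C$ be the span of the monomials whose exponent has its class in $C$. Monomials in distinct classes are independent over $F$. Hence $\dim X_C=|C|$ and $X_CX_{C'}=X_{C+C'}$.

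An element of $H(X_C)$ lies in a monomial multiple of $X_C$, and each class in its support must preserve $C$. Thus $H(X_C)=X_{H(C)}$. Now apply Theorem~\ref{thm:main} to $S=\bigoplus_iX_{A_i}$ and to the spaces $T=\bigoplus_jX_{B_j}$, for which $ST=\bigoplus_{i,j}X_{A_i+B_j}$.
\end{proof}

\section{Sharpness of the statements}\label{sec:sharp}

\subsection{The threshold}
Let $E/F$ have degree $m$, let $L=E(x)$, and let $P_a$ be the space of polynomials over $E$ of degree at most $a$. Put $S=E^{r-1}\oplus P_a$ and $T=E^{t-1}\oplus P_b$. Then
$$\dim ST=m(rt+ta+rb)=t\dim S+r\dim T-mrt,$$
and $\det S\det T=P_{a+b}$ has stabilizer $E$. So equality cannot be allowed in \eqref{eq:small}. The same spaces give equality in Theorems~\ref{thm:twosided} and~\ref{thm:det}.

\subsection{The determinants}
Let $L/F$ be a cubic field extension, let $S=L\oplus F$, and let $T\subset L$ have dimension $2$. Then $ST=L\oplus T$ has dimension $5$, while the right-hand side of \eqref{eq:small} is $6$ for $m=1$. However $H(ST)=F$. In higher rank one therefore cannot ask that $K$ stabilize $ST$.

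\subsection{Indecomposability}
In $L=F^5$ consider the three-dimensional subspaces
\begin{gather*}
S=\{v: v_1+v_2+v_3=v_3+v_4+v_5=0\},\\
T=\{v:v_1=v_2=v_3\},\qquad T'=\{v:v_3=v_4=v_5\}.
\end{gather*}
The products $ST$ and $ST'$ are the hyperplanes $v_1+v_2+v_3=0$ and $v_3+v_4+v_5=0$. Both satisfy \eqref{eq:small} with $r=t=m=1$. Their stabilizers are $T$ and $T'$, and $T\cap T'=F$. So decomposable products need not have any non-trivial stabilizing subalgebra in common.

\subsection{Nilpotent elements}
Over any field $F$, the local algebra
$$R=F[x,y,u,v]/(x^2,y^2,u^2,uv,v^2)$$
has as a basis the $12$ monomials that divide $xyu$ or $xyv$. Let
$$X=\operatorname{span}\{1,x,u,yu,v,yv\},\qquad Y=\operatorname{span}\{1,y,u,xu,v,xv\}.$$
Then $XY$ is spanned by all basis monomials except $xyu$ and $xyv$. Suppose that $a\in R$ involves a monomial $\mu\ne1$, and choose a monomial $\mu'$ such that $\mu\mu'$ is $xyu$ or $xyv$. Then $\mu'\in XY$ and $a\mu'\notin XY$. Hence $H(XY)=F$, and
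$$\dim XY=10<11=\dim X+\dim Y-\dim H(XY).$$
So the word ``reduced'' cannot be removed from Corollary~\ref{cor:reduced}. We have not determined which non-reduced algebras satisfy Kneser's inequality.

\end{document}
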